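# A short proof that fuzzy tori converge to the flat quantum torus in the spectral propinquity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that the finite-difference twisted spectral triples on fuzzy tori converge, in the spectral propinquity, to the amplified flat spectral triple of a quantum torus. We give a short, self-contained proof of the full theorem, with an explicit error bound that is uniform in the limiting cocycle. The idea is to pass from one torus to the other through a single matrix algebra, by completely positive maps that commute with the gradient.

## 1. Introduction

**Known results.** Rieffel [9] proved that quantum tori vary continuously in the quantum Gromov–Hausdorff distance. Latrémolière approximated them by fuzzy tori, first in that distance [2] and then in the propinquity [3]. Junge, Rezvani and Zeng [6] obtained matrix approximations by harmonic analysis. Convergence of spectral triples, with a non-standard limit, was proved in [4].

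Convergence to the flat triple is the main theorem of [1], which contains the only proof of it that I know. The later paper [5] gives a general finite-mode convergence criterion and applies it to crossed products of quantum 2-tori.

The proof in [1] relies on three substantial ingredients:

- Rieffel's theorem on ergodic actions [8], together with the approximation lemmas of [2];
- a continuous field of C\*-algebras, built from a twisted groupoid, which gives continuity of the Lipschitz seminorms;
- a bridge between fuzzy and quantum tori, whose construction is the subject of [3].

**What is new.** The proof below needs none of these results, and it uses no convergence criterion. We compress an element of one torus to a finite box of Fourier modes, and reassemble the resulting matrix in the *other* torus. Both steps are completely positive and commute with the gradient, whatever the cocycles are. Comparing the two seminorms therefore reduces to the inequality $|e^{it}-1-it|\le t^2/2$. The same maps transport states, which bounds the extent of the tunnel.

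Three elementary lemmas and one explicit tunnel make up the whole proof. Only definitions are taken from [1]. We also obtain a quantitative bound, whereas the theorem in [1] is qualitative.

**Sources of the ideas.** The compression and reassembly maps are the classical Følner maps [7, Theorem 2.6.8]. Such maps are used for spectral truncations of a fixed torus in [10], and of a fixed quantum torus in [11]. Fejér averaging in this subject goes back to [9], and the use of a slowly varying diagonal cutoff to [3]. The direct-sum form of the tunnel and the idea of Lemma 1(c) come from [1].

## 2. Definitions and statement

### The triples

Fix $d\ge2$. For $k\in\{1,2,\dots,\infty\}^d$ put
$$\Gamma_k=\prod_j\mathbb Z/k_j\mathbb Z,\qquad h_j=2\pi/k_j,\qquad h=\sum_jh_j .$$
When $k_j=\infty$, the $j$-th factor is $\mathbb Z$ and $h_j=0$. As a set, we identify $\Gamma_k$ with $\{m\in\mathbb Z^d:-k_j/2<m_j\le k_j/2\}$. We write $\infty$ for $(\infty,\dots,\infty)$.

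Let $\Xi$ be the set of pairs $p=(k,\varsigma)$, where $\varsigma$ is a normalized $\mathbb T$-valued 2-cocycle on $\Gamma_k$. Cocycles are lifted to $\mathbb Z^d$ and given the topology of pointwise convergence. The C\*-algebra $A_p$ is the closed span of the unitaries on $\ell^2(\Gamma_k)$ given by
$$W_p^m\delta_l=\varsigma(m,l)\delta_{m+l}.$$
They satisfy $W_p^mW_p^l=\varsigma(m,l)W_p^{m+l}$.

Let $c_1,\dots,c_d$ be the annihilation operators on $\bigwedge\mathbb C^d$, and let $\Omega$ be the vacuum vector. For $v\in\mathbb C^d$, the Hermitian matrix $c(v)=\sum_j(v_jc_j+\bar v_jc_j^*)$ satisfies $c(v)^2=|v|^2$. Define $s=(s_1,\dots,s_d)$ and $g_k$ by
$$s_j(m)=\frac{e^{ih_jm_j}-1}{h_j}\quad(\text{or } im_j\text{ if }h_j=0),\qquad g_k(m)=c(s(m)).$$
Let $\nabla_j$ be multiplication by $s_j$, and let $u_j$ be multiplication by $e^{ih_jm_j}=1+h_js_j(m)$.

The Dirac operator $D_k$ is multiplication by $g_k(m)+\mu_k$ on $\mathcal H_k=\ell^2(\Gamma_k)\otimes\bigwedge\mathbb C^d$. Here $\mu_\infty=0$, while $0<\mu_k<1/\pi$ for $k\ne\infty$, and $\mu_k\to0$ as $k\to\infty$. (In [1], $\mu_k$ is called $\varepsilon_k$.) All multiplication operators have their maximal domains.

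Since $\sin t\ge2t/\pi$ on $[0,\pi/2]$,
$$|s_j(m)|\ge\tfrac2\pi|m_j|\qquad(m\in\Gamma_k).\tag{1}$$
Thus the self-adjoint operator $D_k$ has compact resolvent.

For a matrix $a=(a_{ml})$ indexed by $\Gamma_k$ or by a subset of it, the forward derivative, backward derivative and gradient are the matrices
$$\partial_j^+a=\big(s_j(m-l)a_{ml}\big),\qquad \partial_j^-a=\big(-\overline{s_j(m-l)}\,a_{ml}\big),$$
$$\operatorname{grad}_ka=\sum_j\big(\partial_j^+a\otimes c_j-\partial_j^-a\otimes c_j^*\big)=\big(a_{ml}\,g_k(m-l)\big).$$
For $k_j<\infty$, these derivatives are the difference quotients $(u_jau_j^*-a)/h_j$ and $(a-u_j^*au_j)/h_j$ of [1].

The twist is the bounded linear map
$$\rho_p(a)=a+E(a)D_k^{-1},\qquad E(a)=\sum_{k_j<\infty}h_j\big((\partial_j^+a)\nabla_j\otimes c_j-(\partial_j^-a)\nabla_j^*\otimes c_j^*\big).$$
For $k=\infty$ we have $E=0$ and set $\rho_p=\mathrm{id}$.

The twisted spectral triple is $\mathbf T_p=(A_p,\mathcal H_k,D_k,\rho_p)$. Its domain consists of those $a$ that preserve $\operatorname{dom}D_k$ and for which $[D_k,a]_\rho=D_ka-\rho_p(a)D_k$ is bounded. With $\kappa=1/(16\pi d)$, put
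$$L_p(a)=\max\{\|[D_k,a]_\rho\|,\ \kappa\|\rho_p(a)-a\|\},\qquad \mathsf{DN}_p(\xi)=\|\xi\|+\|D_k\xi\|.$$
Seminorms equal $+\infty$ outside their domains.

### The distance

A *quantum compact metric space* is a unital C\*-algebra with a densely defined, lower semicontinuous seminorm $L$ such that $\ker L$ is the scalars and
$$\mathsf{mk}_L(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a=a^*,\ L(a)\le1\}$$
metrizes the weak\* topology on the states. We call it *$C$-Leibniz* if
$$L(ab)\le C\big(\|a\|L(b)+L(a)\|b\|\big).$$
This implies the $(C,0)$-Leibniz inequalities of [1] for Jordan and Lie products.

We use the easy half of Rieffel's criterion [8]. If $\{a:L(a)\le1,\ \varphi_0(a)=0\}$ is totally bounded for some state $\varphi_0$, then $\mathsf{mk}_L$ metrizes the weak\* topology. Indeed, weak\* convergence of states is uniform on totally bounded sets, so it implies $\mathsf{mk}_L$-convergence. The converse holds because the domain of $L$ is dense.

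The triple $\mathbf T_p$ is *$\kappa$-metric* if $\mathsf{mk}_{L_p}$ metrizes the weak\* topology, $\rho_p(1)=1$, and the graph of $\rho_p$ over $\{a:\|[D_k,a]_\rho\|\le1\}$ is closed for the product of the norm and weak operator topologies.

A *$(C,G)$-correspondence* is what [1] calls a $(C,0,1,0,G,2)$ metrical C\*-correspondence. It consists of an $\mathfrak A$–$\mathfrak B$ C\*-correspondence, a densely defined norm $\mathsf{TN}$ on it, and seminorms $T$ on $\mathfrak A$ and $Q$ on $\mathfrak B$, such that:

- $(\mathfrak A,T)$ and $(\mathfrak B,Q)$ are quantum compact metric spaces, respectively $C$-Leibniz and $1$-Leibniz;
- $\mathsf{TN}$ dominates the module norm and has compact unit ball;
- $\mathsf{TN}(x\omega)\le G\max\{\|x\|,T(x)\}\,\mathsf{TN}(\omega)$;
- $Q(\langle\omega,\omega'\rangle)\le2\,\mathsf{TN}(\omega)\,\mathsf{TN}(\omega')$.

The triple $\mathbf T_p$ is represented by $(\mathcal H_k,\mathsf{DN}_p,A_p,L_p,\mathbb C,0)$. A *$(C,G)$-tunnel* between two triples is a $(C,G)$-correspondence with a surjective morphism of correspondences onto each of them. The quotients of $\mathsf{TN}$, $T$ and $Q$ must be the given seminorms. We write $\omega_i$ and $x_i$, for $i=1,2$, for the images of $\omega$ and $x$.

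The *extent* of a tunnel is the least $r$ such that every state of $\mathfrak A$, and every state of $\mathfrak B$, is within $\mathsf{mk}$-distance $r$ of the states pulled back from each of the two sides.

Let $(X_\alpha)$ and $(Y_\alpha)$ be families of operators on the two Hilbert spaces, and let $\mathcal B$ be the unit ball of $\mathsf{TN}$. Each $\omega\in\mathcal B$ defines two functions of $\alpha$ and $\omega'\in\mathcal B$, namely $\langle X_\alpha\omega_1,\omega_1'\rangle$ and $\langle Y_\alpha\omega_2,\omega_2'\rangle$. The *separation* is the Hausdorff distance, in the supremum norm, between the two resulting sets of functions. In particular,
$$\operatorname{sep}\big((X_\alpha),(Y_\alpha)\big)\le\sup_\alpha\ \sup_{\omega,\omega'\in\mathcal B}\big|\langle X_\alpha\omega_1,\omega_1'\rangle-\langle Y_\alpha\omega_2,\omega_2'\rangle\big|.\tag{2}$$
The right side is unchanged if all the operators are replaced by their adjoints.

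Put $G_d=2+16\pi d$. The *spectral propinquity* $\Lambda$ in the main theorem of [1] is the infimum of the $r>0$ for which some $(4d,G_d)$-tunnel has:

1. extent at most $r$;
2. separation at most $r$ between $(e^{itD_1})$ and $(e^{itD_2})$, indexed by $0\le t\le1/r$;
3. separation at most $2G_dr$ between $(\rho_1(x_1)^*)$ and $(\rho_2(x_2)^*)$, indexed by the $x$ with $\|x\|,T(x)\le1$.

All our estimates hold for arbitrary elements, and our lifts preserve self-adjointness. So it makes no difference whether the seminorms on the algebras are restricted to self-adjoint elements.

### The theorem

**Theorem.** *Every $\mathbf T_p$, $p\in\Xi$, is $\kappa$-metric. Let $\sigma$ be a normalized 2-cocycle on $\mathbb Z^d$, let $(k,\varsigma)\in\Xi$, and let $N\ge\pi^2d^2$ be an odd integer. Suppose that*
$$\max\{h,\mu_k,\Delta\}\le N^{-d-3},\qquad\text{where }\ \Delta=\max_{|m|_\infty,|l|_\infty\le2N}|\varsigma(m,l)-\sigma(m,l)|.\tag{3}$$
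*Then*
$$\Lambda\big(\mathbf T_{(k,\varsigma)},\mathbf T_{(\infty,\sigma)}\big)\le\frac{2^{d+2}\pi d}{\sqrt N}.$$

For each $N$, condition (3) holds on a neighbourhood of $(\infty,\sigma)$ in $\Xi$. Hence
$$\lim_{\Xi\ni(k,\varsigma)\to(\infty,\sigma)}\Lambda\big(\mathbf T_{(k,\varsigma)},\mathbf T_{(\infty,\sigma)}\big)=0,$$
which is the main theorem of [1]. The cocycles are arbitrary, and $k$ may have both finite and infinite entries.

## 3. Estimates on a single torus

In this section $p=(k,\varsigma)\in\Xi$ is arbitrary, and we mostly drop the subscripts $p$ and $k$.

**Lemma 1.**

(a) *For all $a\in A$ we have $L(a)=\|[D,a]_\rho\|=\|\operatorname{grad}a\|$, with the value $+\infty$ allowed. The seminorm $L$ is densely defined and lower semicontinuous.*

(b) *We have $\|\partial_j^\pm a\|=\|[\nabla_j,a]\|\le L(a)$, and $L$ is $2d$-Leibniz.*

(c) *If $L(a)<\infty$ and $\xi\in\operatorname{dom}D$, then $\|\rho(a)-a\|\le4hL(a)$ and*
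$$\mathsf{DN}(a\xi)\le\max\{2,1+4h\}\,\max\{\|a\|,L(a)\}\,\mathsf{DN}(\xi).$$

*Proof.* Let $M$ be $D$ or $\nabla_j$. The formal matrix $[M,a]$ is bounded if and only if $a$ preserves $\operatorname{dom}M$ and has bounded commutator with $M$. Indeed, suppose that the matrix defines a bounded operator $B$. Then $Ma\xi=aM\xi+B\xi$ holds coordinatewise for finitely supported $\xi$, and these vectors form a core for $M$. The converse is clear.

Multiplicativity of the exponential gives
$$s_j(m)-s_j(l)=s_j(m-l)\big(1+h_js_j(l)\big).$$
Hence, as matrices,
$$[\nabla_j,a]=(\partial_j^+a)u_j,\qquad[D,a]=\operatorname{grad}a+E(a).$$
Since $E(a)$ is bounded, $a$ lies in the domain of the triple exactly when $\operatorname{grad}a$ is bounded. In that case $[D,a]_\rho=\operatorname{grad}a$.

The $(\Omega,c_j^*\Omega)$ entry of $\operatorname{grad}a$ is $\partial_j^+a$, and $\partial_j^-a=u_j^*(\partial_j^+a)u_j$. Therefore
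$$\|\partial_j^\pm a\|=\|[\nabla_j,a]\|\le\|\operatorname{grad}a\|\le2\sum_i\|[\nabla_i,a]\|.\tag{4}$$

Suppose $k\neq\infty$. By (1), each eigenvalue of $D-\mu_k$ is $0$ or has modulus at least $2/\pi>2\mu_k$. So $\|D\xi\|\ge\mu_k\|\xi\|$, and
$$\|\nabla_j^*\xi\|=\|\nabla_j\xi\|\le\|(D-\mu_k)\xi\|\le2\|D\xi\|.$$
With (4), this gives $\|\rho(a)-a\|=\|E(a)D^{-1}\|\le4h\|\operatorname{grad}a\|$. For $k=\infty$ we have $\rho(a)=a$. Since $4h\kappa\le1$, we conclude in both cases that $L(a)=\|\operatorname{grad}a\|$.

This seminorm is the supremum of the norms of the finite corners of $\operatorname{grad}a$, so it is lower semicontinuous. It is densely defined because
$$\operatorname{grad}W^m=W^m\otimes g(m).\tag{5}$$
This proves (a). Part (b) follows from (4) and the Leibniz rule for $[\nabla_i,\cdot\,]$. The last inequality in (c) follows from $Da\xi=[D,a]_\rho\xi+\rho(a)D\xi$. ∎

Now let $N=2n+1$ be any positive odd integer, and put
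$$\varepsilon=\frac{\pi d}{\sqrt N},\qquad F=\{m\in\Gamma_k:|m|_\infty\le n\},\qquad w(m)=\frac{|F\cap(F+m)|}{|F|}.$$
Each factor of $F$ is either an interval of $N$ points or a whole cyclic group. Thus
$$0\le w\le1,\qquad 1-w(m)\le\frac1N\sum_j|m_j|.\tag{6}$$
We also write $w$ for the operator of multiplication by $w$.

Let $M_F$ be the algebra of matrices indexed by $F$, and let $a_F\in M_F$ be the corner $(a_{ml})_{m,l\in F}$ of $a\in A_p$. Define
$$\Psi_p:M_F\to A_p,\qquad\Psi_p(y)=\frac1{|F|}\sum_{m,l\in F}y_{ml}\,W_p^m(W_p^l)^*.$$

**Lemma 2.**

(a) *$\Psi$ is unital and completely positive, and $L(\Psi(y))\le\|\operatorname{grad}y\|$.*

(b) *$\|a-\Psi(a_F)\|\le\varepsilon L(a)$ and $\|[w,a]\|\le\varepsilon L(a)$.*

(c) *$\|\xi-w\xi\|\le\varepsilon\,\mathsf{DN}(\xi)$.*

*Proof.* (a) We have $\Psi(y)=R(y\otimes1)R^*$, where the row $R=|F|^{-1/2}(W^m)_{m\in F}$ satisfies $RR^*=1$. So $\Psi$ is unital and completely positive, hence completely contractive. Since $W^m(W^l)^*$ is a multiple of $W^{m-l}$, (5) gives
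$$\operatorname{grad}\Psi(y)=(\Psi\otimes\mathrm{id})(\operatorname{grad}y).$$
The inequality follows.

(b) For $z$ in the dual group $\widehat\Gamma_k\subseteq\mathbb T^d$, let $U_z$ be multiplication by $z^m$. The Fejér kernel $K(z)=|F|^{-1}|\sum_{m\in F}z^m|^2$ is a probability density for the normalized Haar measure, and $\int K(z)z^m\,dz=w(m)$.

Since $\varsigma(m,l)W^{m+l}(W^l)^*=W^m$, we have $\Psi((W^m)_F)=w(m)W^m$. Also $U_zW^mU_z^*=z^mW^m$. Consequently
$$\Psi(a_F)=\int K(z)\,U_zaU_z^*\,dz,\qquad w=\int K(z)\,U_z\,dz,$$
where the integrals are taken strongly. Both norms in (b) are therefore at most $\int K(z)\|[U_z,a]\|\,dz$.

Write $z_j=e^{it_j}$ with $|t_j|\le\pi$. Then $U_z$ is a product of $d$ unitaries. If $k_j<\infty$, the $j$-th factor is the integer power $u_j^{t_j/h_j}$, and $[u_j,a]=h_j[\nabla_j,a]$. If $k_j=\infty$, the factor is $e^{t_j\nabla_j}$. Telescoping in the first case and integrating in the second gives
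$$\|[U_z,a]\|\le\sum_j|t_j|\,\|[\nabla_j,a]\|\le\frac\pi2L(a)\sum_j|z_j-1|.$$
Let $e_j$ be the $j$-th generator of $\Gamma_k$. By Cauchy–Schwarz and (6),
$$\Big(\int K(z)|z_j-1|\,dz\Big)^2\le\int K(z)|z_j-1|^2\,dz=2-2w(e_j)\le\frac2N.$$
Since $\frac\pi2d\sqrt{2/N}\le\varepsilon$, (b) follows.

(c) By (1) and (6), $1-w(m)\le\varepsilon|s(m)|$. So $\|\xi-w\xi\|\le\varepsilon\|(D-\mu_k)\xi\|\le\varepsilon\,\mathsf{DN}(\xi)$. ∎

**The triples are metric.** Taking $N=1$ in Lemma 2(b) gives
$$\|a-a_{00}1\|\le\pi d\,L(a).\tag{7}$$
Thus $\ker L=\mathbb C1$, and the set $\{a:L(a)\le1,\ a_{00}=0\}$ is bounded. For every odd $N$, Lemma 2(b) puts this set within $\pi d/\sqrt N$ of a bounded subset of the finite-dimensional space $\Psi(M_F)$. So it is totally bounded.

Since $a\mapsto a_{00}$ is a state, $(A,L)$ is a quantum compact metric space. The twist is unital and norm-continuous, and $\{L\le1\}$ is closed. Hence $\mathbf T_p$ is $\kappa$-metric. By Lemma 1 and the compact resolvent, it defines a $(2d,G_d)$-correspondence.

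## 4. Comparing two tori

From now on, assume (3) with $N\ge\pi^2d^2$, so that $\varepsilon\le1$. Put $p=(k,\varsigma)$ and $q=(\infty,\sigma)$, and label all objects by $p$ or $q$.

By (3), each $k_j>4N$, so $\Gamma_k$ contains the box $\{|m|_\infty\le2N\}$. The inclusion of sets $\Gamma_k\subseteq\mathbb Z^d$ gives $\mathcal H_p\subseteq\mathcal H_q$. We extend operators on $\mathcal H_p$ by zero. Both tori then have the same $F$ and the same $w$:
$$F=\{-n,\dots,n\}^d,\qquad w(m)=\prod_j\big(1-|m_j|/N\big)_+ .$$
The range of $w$ lies in $\mathcal H_p$, and $w\ge2^{-d}$ on $F$.

**Lemma 3.** *For $y\in M_F$,*
$$\|\operatorname{grad}_py-\operatorname{grad}_qy\|\le\frac{\|y\|}N,\qquad\|(\Psi_p(y)-\Psi_q(y))w\|\le\frac{\|y\|}N,\qquad\|(D_p-D_q)w\|\le\frac1N.$$

*Proof.* For $|m|_\infty<N$, the inequality $|e^{it}-1-it|\le t^2/2$ gives
$$\|g_p(m)-g_q(m)\|\le\tfrac12\sum_jh_jm_j^2\le\tfrac12N^{-d-1}.$$
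Together with $\mu_k\le N^{-d-3}$, this proves the third bound. It also proves the first, because an $N^d\times N^d$ block matrix has norm at most $N^d$ times the largest norm of its blocks.

For $m,l\in F$ and $v\in\operatorname{supp}w$,
$$W_p^m(W_p^l)^*\delta_v=\varsigma(m,v-l)\,\overline{\varsigma(l,v-l)}\;\delta_{v+m-l}.$$
All these indices lie in $\{|\cdot|_\infty\le2N\}$, so no reduction modulo $k$ occurs. The same formula holds for $q$, with $\sigma$ in place of $\varsigma$.

Thus $\big(W_p^m(W_p^l)^*-W_q^m(W_q^l)^*\big)w$ is a weighted shift of norm at most $2\Delta$. Summing over $m$ and $l$ bounds the second norm by $2N^d\Delta\|y\|\le\|y\|/N$. ∎

## 5. The tunnel

Regard $\mathcal H_p\oplus\mathcal H_q$ as an $(A_p\oplus A_q)$–$\mathbb C^2$ correspondence, with all operations defined coordinatewise. Put
$$
\begin{aligned}
T(a,b)&=\max\Big\{L_p(a),\ L_q(b),\ \frac{\|(a-b)w\|}{3\varepsilon}\Big\},\\
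\mathsf{TN}(\xi,\eta)&=\max\Big\{\mathsf{DN}_p(\xi),\ \mathsf{DN}_q(\eta),\ \frac{\|\xi-\eta\|}{3\varepsilon}\Big\},\\
Q(z,z')&=\frac{|z-z'|}{3\varepsilon}.
\end{aligned}
$$
We show that, with the coordinate projections, this is a $(2d,3)$-tunnel satisfying conditions 1–3 for $r=2^{d+2}\varepsilon$. Every $(2d,3)$-tunnel is a $(4d,G_d)$-tunnel, so this proves the theorem.

### Step 1. The axioms of a correspondence

The seminorm $T$ is densely defined and lower semicontinuous. It vanishes at $(1,1)$, because the range of $w$ lies in $\mathcal H_p$. Since $w(0)=1$, we have
$$|a_{00}-b_{00}|\le3\varepsilon T(a,b).$$
By Section 3, it follows that $\ker T$ is the scalars and that $\{(a,b):T(a,b)\le1,\ b_{00}=0\}$ is totally bounded. So $T$ defines a quantum compact metric space. The seminorm $Q$ is the Lipschitz seminorm of two points at distance $3\varepsilon$.

The norm $\mathsf{TN}$ is densely defined and dominates the module norm $\max\{\|\xi\|,\|\eta\|\}$. Its unit ball is a closed subset of the product of the two compact $\mathsf{DN}$-balls.

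For $x=(a,b)$ and $x'=(a',b')$, write
$$(aa'-bb')w=a(a'-b')w+(a-b)wb'+(a-b)[b',w].$$
By Lemma 2(b), this has norm at most $5\varepsilon\|x\|T(x')+3\varepsilon T(x)\|x'\|$. With Lemma 1(b), this shows that $T$ is $2d$-Leibniz.

Next suppose that $\|x\|$, $T(x)$ and $\mathsf{TN}(\xi,\eta)$ are at most $1$. Write
$$a\xi-b\eta=a(\xi-\eta)+(a-b)w\eta+(a-b)(\eta-w\eta).$$
By Lemma 2(c),
$$\|a\xi-b\eta\|\le3\varepsilon+3\varepsilon+2\varepsilon=8\varepsilon.\tag{8}$$
Since $4h\le1$, Lemma 1(c) bounds $\mathsf{DN}_p(a\xi)$ and $\mathsf{DN}_q(b\eta)$ by $2$. Hence $\mathsf{TN}(a\xi,b\eta)\le3$, as required.

Finally, for any vectors,
$$|\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle|\le\|\xi-\eta\|\,\|\xi'\|+\|\eta\|\,\|\xi'-\eta'\|.\tag{9}$$
This gives $Q(\langle\omega,\omega'\rangle)\le2\,\mathsf{TN}(\omega)\,\mathsf{TN}(\omega')$.

### Step 2. The quotient seminorms

The projections do not increase the seminorms, so it suffices to find lifts that preserve them. We lift from the $p$ side. The same argument works with $p$ and $q$ exchanged.

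Scalars lift to scalars, both for $Q$ and for $T$. After subtracting a scalar and rescaling, we may therefore take $a\in A_p$ with $L_p(a)=1$ and $a_{00}=0$. By (7), $\|a\|\le\pi d$. Put
$$b_0=\Psi_q(a_F),\qquad b=\frac{b_0}{1+\pi d/N}.$$
These are self-adjoint if $a$ is. The matrix $\operatorname{grad}_p(a_F)$ is a corner of $\operatorname{grad}_pa$, so it has norm at most $1$. Lemmas 2(a) and 3 give
$$L_q(b_0)\le\|\operatorname{grad}_q(a_F)\|\le1+\pi d/N.$$
Thus $L_q(b)\le1$. Moreover, $\|b_0\|\le\pi d$, so Lemmas 2(b) and 3 give
$$
\begin{aligned}
\|(a-b)w\|&\le\|a-\Psi_p(a_F)\|+\|(\Psi_p(a_F)-\Psi_q(a_F))w\|+\|b_0-b\|\\
&\le\varepsilon+\frac{\pi d}N+\frac{\pi^2d^2}N\le3\varepsilon .
\end{aligned}
$$
Hence $T(a,b)=1$.

Now let $\mathsf{DN}_p(\xi)=1$, and put $\eta=w\xi/(1+1/N)$. The contraction $w$ commutes with $D_p$, so Lemma 3 gives $\mathsf{DN}_q(\eta)\le1$. Lemma 2(c) gives $\|\xi-\eta\|\le\varepsilon+1/N\le3\varepsilon$. Hence $\mathsf{TN}(\xi,\eta)=1$.

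### Step 3. The extent

Let $T(a,b)\le1$. Since $w\ge2^{-d}$ on $F$, we have $\|a_F-b_F\|\le2^d\|(a-b)w\|\le3\cdot2^d\varepsilon$. By Lemma 2,
$$\|b-\Psi_q(a_F)\|\le\|b-\Psi_q(b_F)\|+\|a_F-b_F\|\le(1+3\cdot2^d)\varepsilon\le r.$$
Given a state $\varphi$ of $A_p\oplus A_q$, define $\psi(a)=\varphi(a,\Psi_q(a_F))$. This is a state of $A_p$, and $|\varphi(a,b)-\psi(a)|\le r$ whenever $T(a,b)\le1$.

The same holds with $p$ and $q$ exchanged. The state space of $(\mathbb C^2,Q)$ has diameter $3\varepsilon\le r$. So the extent is at most $r$.

### Step 4. The separations

Let $(\xi,\eta)$ and $(\xi',\eta')$ lie in the unit ball of $\mathsf{TN}$. If $X$ is a bounded operator on $\mathcal H_p$ and $Y$ is a contraction on $\mathcal H_q$, then (9) gives
$$|\langle X\xi,\xi'\rangle-\langle Y\eta,\eta'\rangle|\le\|X\xi-Y\eta\|+3\varepsilon.\tag{10}$$

First take $X=e^{itD_p}$ and $Y=e^{itD_q}$, with $0\le t\le1/r$. Hermitian matrices satisfy $\|e^{itB}-e^{itB'}\|\le t\|B-B'\|$. Applying this to each Fourier mode and using Lemma 3, we get $\|(X-Y)w\|\le t/N\le\varepsilon$. Therefore
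$$\|X\xi-Y\eta\|\le\|\xi-w\xi\|+\|(X-Y)w\xi\|+\|w\xi-\eta\|\le\varepsilon+\varepsilon+4\varepsilon=6\varepsilon.$$

Next take $X=\rho_p(a)$ and $Y=\rho_q(b)=b$, where $\|(a,b)\|$ and $T(a,b)$ are at most $1$. Lemma 1(c) and (8) give
$$\|X\xi-Y\eta\|\le4h+8\varepsilon\le9\varepsilon.$$

By (2), (10) and the remark on adjoints after (2), both separations are at most $12\varepsilon$. Since $d\ge2$, we have $12\varepsilon\le r$. Thus conditions 1–3 hold, and
$$\Lambda(\mathbf T_p,\mathbf T_q)\le r=\frac{2^{d+2}\pi d}{\sqrt N}.\qquad∎$$

## 6. A polynomial rate

Let $\sigma(m,l)=e^{2\pi i\langle m,\Theta l\rangle}$, where $\Theta$ is any real $d\times d$ matrix. Take $k=(M,\dots,M)$ and $\mu_k=O(1/M)$. Define $\varsigma$ by rounding the entries of $\Theta$ to the nearest multiples of $1/M$.

Then $h=O(1/M)$ and $\Delta=O(N^2/M)$. For large $M$, condition (3) therefore holds with $N$ of order $M^{1/(d+5)}$. The theorem gives
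$$\Lambda\big(\mathbf T_{(k,\varsigma)},\mathbf T_{(\infty,\sigma)}\big)=O\big(M^{-1/(2d+10)}\big),$$
uniformly in $\Theta$. We have not tried to optimize the exponent.
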